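\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prd,floatfix]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{Determination of the Four Reactor Antineutrino Cross Sections per Fission\\
without a Theoretical Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We combine reactor antineutrino rates and the fuel evolution slopes of Daya Bay,
RENO, and DANSS with two yield ratios derived from the relative measurements of
fission $\beta$ spectra at the Kurchatov Institute and in Garching. The ratios
replace the theoretical priors on $^{238}\text{U}$ and $^{241}\text{Pu}$ which
limit the usual fits. In units of $10^{-43}\,\text{cm}^2/\text{fission}$, we find
$\sigma_{235}=6.26\pm0.05$, $\sigma_{238}=9.07\pm0.44$,
$\sigma_{239}=4.30\pm0.09$, and $\sigma_{241}=5.62\pm0.49$.
The uncertainties of $\sigma_{235}$ and $\sigma_{239}$ are $0.8\%$ and $2.1\%$,
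to be compared with $1.0\%$ and $3.1\%$ in the most precise previous fit with
both yields free, which needed two absolute flux predictions. They become
$0.7\%$ and $1.2\%$ with a less conservative published covariance for the ratios.
The uncertainty of the empirical $^{241}\text{Pu}$ yield decreases from $43\%$
to $9\%$. The $^{235}\text{U}$ yield is $2.9\sigma$ below the Saclay+Huber
prediction and agrees with the CEA summation calculation, whose excess over the
data lies in the other three isotopes.
\end{abstract}

\maketitle

The inverse $\beta$ decay rate near a nuclear reactor is governed by four
numbers: the cross sections per fission, or yields, $\sigma_k$ of
$^{235}\text{U}$, $^{238}\text{U}$, $^{239}\text{Pu}$, and $^{241}\text{Pu}$
($k=235,238,239,241$). We give them in units of
$10^{-43}\,\text{cm}^2/\text{fission}$ throughout. The measured rates fall short
of the Saclay+Huber (SH) predictions \cite{Mueller,Huber,Mention}, a fact known
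as the reactor antineutrino anomaly. The deficit almost disappeared with later
flux models \cite{GLTX}, but it has recently returned at $2.2\sigma$ \cite{GLZ}
with the CEA summation calculation \cite{CEA}. It is therefore desirable to know
the yields independently of the normalization of any model. Here we obtain such
a determination, assuming that there are no short-baseline oscillations.

Giunti \cite{Giunti17} combined the reactor rates with the first Daya Bay fuel
evolution result \cite{DB17} and obtained $\sigma_{235}$ and $\sigma_{239}$ with
uncertainties of $1.2\%$ and $4.9\%$, using theoretical priors of $15\%$ on
$\sigma_{238}$ and $10\%$ on $\sigma_{241}$. Several global fits followed
\cite{GJLLL,Gebre,GLLS,LiXin,Fujikake}. To our knowledge, the most precise one
with both major yields free is that of Ref.~\cite{GLLS}, which reached $1.0\%$
and $3.1\%$ by imposing the predictions for $\sigma_{238}$ and $\sigma_{241}$
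with their nominal uncertainties of $8.15\%$ and $2.6\%$. When these priors are
relaxed to $75\%$, the uncertainties of $\sigma_{235}$, $\sigma_{238}$,
$\sigma_{239}$, and $\sigma_{241}$ are $1.3\%$, $26\%$, $25\%$, and $43\%$
\cite{Fujikake}. Table~\ref{tab:results} collects these results and the final
one of Daya Bay \cite{DB25}.

We replace the two priors with two ratios of yields which follow from
\emph{relative} measurements of fission $\beta$ spectra \cite{KI,Haag}. The idea
of taking the normalization from antineutrino data and the isotopic dependence
from $\beta$ spectra is not new. It underlies the use of Bugey-4 \cite{Bugey4}
as a flux anchor. The closest precedent is a second fit in Ref.~\cite{GLLS}, in
which the three yields converted from the ILL $\beta$ spectra \cite{ILL1,ILL2}
were rescaled together. It gave uncertainties of $1.4\%$ for $\sigma_{235}$ and
$1.6\%$ for $\sigma_{239}$, but the ILL ratios that it assumes were disfavored
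at $3.0\sigma$ in the same paper, and the $^{235}\text{U}/^{239}\text{Pu}$ ratio
was later contradicted by the Kurchatov Institute (KI) measurement \cite{KI}.
References~\cite{GLTX,GLZ} fitted an overall factor multiplying the complete KI
model, including its $^{241}\text{Pu}$ flux, in order to quantify the anomaly.
We keep only the two ratios measured within a single apparatus, and we extract
all four yields. The fit is solved in closed form, so that it can be checked by
hand from the inputs listed below.

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{llcccc}
 & External input & $\sigma_{235}$ & $\sigma_{238}$ & $\sigma_{239}$ & $\sigma_{241}$\\
\hline
SH prediction & & $6.69\pm0.14$ & $10.10\pm0.82$ & $4.40\pm0.11$ & $6.03\pm0.13$\\
CEA prediction & & $6.25\pm0.21$ & $10.01\pm0.32$ & $4.48\pm0.15$ & $6.58\pm0.21$\\
\hline
Ref.~\cite{Giunti17} & priors ($15\%$, $10\%$) & $6.29\pm0.08$ & -- & $4.24\pm0.21$ & --\\
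Ref.~\cite{GLLS} & priors ($8.15\%$, $2.6\%$) & $6.24\pm0.06$ & -- & $4.26\pm0.13$ & --\\
Ref.~\cite{Fujikake} & priors ($75\%$, $75\%$) & $6.37\pm0.08$ & $7.37\pm1.95$ & $4.00\pm1.01$ & $8.16\pm3.47$\\
Daya Bay \cite{DB25} & priors ($10\%$, $10\%$) & $6.16\pm0.12$ & -- & $4.16\pm0.21$ & --\\
This work & two ratios & $6.26\pm0.05$ & $9.07\pm0.44$ & $4.30\pm0.09$ & $5.62\pm0.49$
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:results}
Predicted and fitted cross sections per fission. The percentages are the widths
of the theoretical priors on $\sigma_{238}$ and $\sigma_{241}$. The entries for
Ref.~\cite{GLLS} are its factors $0.932\pm0.009$ and $0.969\pm0.030$ multiplied
by the SH yields.}
\end{table*}

An experiment $a$ with fission fractions $\bm{f}_a$ measures the rate
$\bm{f}_a\cdot\bm{\sigma}$, where
$\bm{\sigma}=(\sigma_{235},\sigma_{238},\sigma_{239},\sigma_{241})$.
We start from the 28 rates in Table~IV of Ref.~\cite{GLZ}, where the original
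references are given. We omit the four rates with an uncertainty above $0.5$
(ILL, Nucifer, and the far positions of Bugey-3 and Krasnoyarsk87). We also omit
Rovno91, whose error in common with Bugey-4 is practically the whole Bugey-4
error. Each remaining group of $n$ correlated rates, with covariance $V_{ab}$,
is replaced by its arithmetic mean, which has variance
$n^{-2}\sum_{a,b}V_{ab}$. The correlated errors are $2.7\%$ for SRP, $4.0\%$ for
Bugey-3, and $3.8\%$ and $2.0\%$ in quadrature for G\"osgen. For Rovno88 we take
$2.2\%$ overall and a further $3.1\%$ within each of its two detectors. This
leaves the 15 independent rates in Table~\ref{tab:rates}.

\begin{table}[t]
\footnotesize
\begin{ruledtabular}
\begin{tabular}{lcccccr}
 & $f_{235}$ & $f_{238}$ & $f_{239}$ & $f_{241}$ & Rate & $w$\\
\hline
Krasnoyarsk87 & 1 & 0 & 0 & 0 & 6.200(323) & 9.6\\
Krasnoyarsk94 & 1 & 0 & 0 & 0 & 6.260(260) & 14.8\\
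Krasnoyarsk99 & 1 & 0 & 0 & 0 & 6.390(186) & 28.9\\
SRP [2] & 1 & 0 & 0 & 0 & 6.511(207) & 23.3\\
STEREO & 1 & 0 & 0 & 0 & 6.340(159) & 39.6\\
\hline
Bugey-4 & .538 & .078 & .328 & .056 & 5.750(84) & 141.7\\
Rovno88 [5] & .596 & .075 & .283 & .046 & 5.884(242) & 17.1\\
Bugey-3 [2] & .538 & .078 & .328 & .056 & 5.791(243) & 16.9\\
G\"osgen [3] & .582 & .068 & .300 & .050 & 5.898(290) & 11.9\\
Chooz & .496 & .087 & .351 & .066 & 6.117(191) & 27.4\\
Palo Verde & .600 & .070 & .270 & .060 & 6.253(327) & 9.4\\
RENO & .571 & .073 & .300 & .056 & 5.852(97) & 106.3\\
Double Chooz & .520 & .087 & .333 & .060 & 5.710(63) & 252.0\\
DANSS & .541 & .073 & .332 & .055 & 6.026(243) & 16.9\\
Daya Bay & .564 & .076 & .304 & .056 & 5.840(72) & 192.9
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:rates}
Independent rates at research reactors (top) and power reactors (bottom), from
the compilation in Ref.~\cite{GLZ}. Square brackets in the first column give the
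number of averaged measurements. The weight $w$ is the inverse variance.}
\end{table}

The weights in the two parts of the table add up to $116.2$ and $792.5$. The
corresponding weighted means are
\begin{align}
\sigma_{235} &= 6.365\pm0.0928, \label{H}\\
L\equiv\bar{\bm{f}}\cdot\bm{\sigma} &= 5.8034\pm0.0355, \label{L}
\end{align}
where the fractions are averaged with the same weights:
\begin{equation}
\bar{\bm{f}}=(0.5443,\ 0.0796,\ 0.3188,\ 0.0573).
\end{equation}
Since the rates are linear in $\bm{\sigma}$, this averaging introduces no bias.
It only discards the little information carried by the differences among the
fuels of the power reactors. We keep extra digits in intermediate results.

For the fuel evolution we use, as in Refs.~\cite{DB23,DANSS}, the normalized
slope, in which the detector normalization cancels:
\begin{equation}
s_a=\frac{\bm{d}_a\cdot\bm{\sigma}}{\bm{f}_a\cdot\bm{\sigma}},
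\qquad
\bm{d}_a=\frac{d\bm{f}_a}{df_{239}}.
\end{equation}
DANSS gives $s=-0.3886\pm0.0321$, with
$\bm{f}=(0.5727,0.0718,0.3,0.0555)$ and
$\bm{d}=(-1.3171,0.0369,1,0.2803)$ \cite{DANSS}.
The absolute slopes of Daya Bay and RENO are $-1.96\pm0.13$ \cite{DB25} and
$-1.93\pm0.29$ \cite{RENO,GLLS}, both at a mean rate of $5.84$. They give
$s=-0.3356\pm0.0223$ and $s=-0.3305\pm0.0497$, respectively. For these two
experiments we take $\bm{f}$ from Table~\ref{tab:rates} and adopt
\begin{equation}
\bm{d}=(-1.295,\ 0.014,\ 1,\ 0.281), \label{d}
\end{equation}
which approximates the mean direction of the Daya Bay fuel bins
\cite{DB17,DB23}. As a check, we solved the Daya Bay rate and slope equations
alone, with $10\%$ priors around the SH values of $\sigma_{238}$ and
$\sigma_{241}$. The solution, $\sigma_{235}=6.15\pm0.12$ and
$\sigma_{239}=4.17\pm0.21$, reproduces the full Daya Bay analysis in
Table~\ref{tab:results}.

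A measured slope $s_a\pm\delta s_a$ is equivalent to the constraint
$(\bm{d}_a-s_a\bm{f}_a)\cdot\bm{\sigma}=0$ with uncertainty
$(\bm{f}_a\cdot\bm{\sigma})\,\delta s_a\simeq5.84\,\delta s_a$.
The inverse-variance weights of Daya Bay, RENO, and DANSS are $0.594$, $0.120$,
and $0.287$, and the mean of the three constraints is
\begin{align}
t&\equiv\bm{g}\cdot\bm{\sigma}=0\pm0.105, \label{t}\\
\bm{g}&=(-1.1026,\ 0.0466,\ 1.1058,\ 0.3004).
\end{align}
The slope errors alone give an uncertainty of $0.100$. We enlarged it to cover
errors of $0.01$ in $d_{238}$ and $0.03$ in $d_{241}$ in Eq.~(\ref{d}), each
compensated in $d_{235}$, which contribute $0.020$ and $0.014$.

Equations~(\ref{H}), (\ref{L}), and (\ref{t}) are three conditions on four
yields. They are unchanged by a shift of $\bm{\sigma}$ along
\begin{equation}
\bm{n}=(0,\ 0.443,\ -0.290,\ 1).
\end{equation}
This known degeneracy \cite{Fujikake} sets a floor on the uncertainty of
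$\sigma_{239}$. Let $C$ be the covariance matrix of a fit of the three
conditions with independent priors of widths $\Delta_{238}$ and $\Delta_{241}$.
Only the priors contribute to $\bm{n}^TC^{-1}\bm{n}$, and the Cauchy--Schwarz
inequality $n_{239}^2\le C_{239,239}\,\bm{n}^TC^{-1}\bm{n}$ gives
\begin{equation}
\delta\sigma_{239}\ge0.290
\left(\frac{0.443^2}{\Delta_{238}^2}+\frac{1}{\Delta_{241}^2}\right)^{-1/2}.
\label{floor}
\end{equation}
For the priors of Ref.~\cite{Giunti17} the bound is $0.17$, or $4\%$, however
precisely the three averages are measured. The curvature of the fuel evolution,
which we do not use, lifts the degeneracy only to the level
$\delta\sigma_{241}\simeq3.5$ \cite{Fujikake}. Hence, a substantial improvement
requires information of a different kind.

The KI group measured the ratio of the $^{235}\text{U}$ and $^{239}\text{Pu}$
cumulative $\beta$ spectra in one apparatus. After conversion to antineutrino
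spectra they obtained \cite{KI}
\begin{equation}
\sigma_{235}/\sigma_{239}=1.45\pm0.03. \label{KI}
\end{equation}
In Garching, the $^{238}\text{U}$ $\beta$ spectrum was normalized to a
$^{235}\text{U}$ spectrum recorded with the same setup \cite{Haag}. The
conversion of the two uranium spectra with a common normalization gives
$\sigma_{238}=9.34\pm0.47$ and $\sigma_{235}=6.27\pm0.13$ \cite{KI}. We use only
their quotient, in which that normalization cancels:
\begin{equation}
\sigma_{238}/\sigma_{235}=1.490\pm0.081. \label{Gar}
\end{equation}
Here we added the two relative errors in quadrature, which overestimates the
uncertainty because their correlation is positive.

Both ratios depend on the conversion procedure, but errors common to two
isotopes largely cancel (see also Ref.~\cite{Hayes}). For example, Tables~I--III
of Ref.~\cite{GLTX} contain six evaluations based on the uncorrected ILL
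spectra, with and without forbidden transitions. In them $\sigma_{235}$ ranges
from $6.60$ to $6.82$, whereas $\sigma_{235}/\sigma_{239}$ stays between $1.520$
and $1.533$. This spread is less than half of the uncertainty in
Eq.~(\ref{KI}).

Evaluating the uncertainties at $\sigma_{235}=6.25$, we write Eqs.~(\ref{KI})
and (\ref{Gar}) as the linear constraints
\begin{align}
u&\equiv\sigma_{239}-0.6897\,\sigma_{235}=0\pm0.089, \label{u}\\
v&\equiv\sigma_{238}-1.490\,\sigma_{235}=0\pm0.51. \label{v}
\end{align}
We take $\bm{z}=(\sigma_{235},t,u,v)$ as fit parameters. Solving the definition
of $t$ for $\sigma_{241}$, we have
\begin{equation}
\sigma_{241}=0.9005\,\sigma_{235}+3.329\,t-3.681\,u-0.155\,v, \label{s241}
\end{equation}
and substitution in Eq.~(\ref{L}) gives $L=\bm{a}\cdot\bm{z}$, with
\begin{equation}
\bm{a}=(0.93438,\ 0.1907,\ 0.1079,\ 0.0707). \label{a}
\end{equation}
Treating the five inputs as independent and Gaussian, the least-squares
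function is
\begin{equation}
\chi^2=(\bm{z}-\bm{z}_0)^TP^{-1}(\bm{z}-\bm{z}_0)
+\frac{(\bm{a}\cdot\bm{z}-L_0)^2}{\delta_L^2}, \label{chi}
\end{equation}
where $L_0\pm\delta_L$ is given in Eq.~(\ref{L}), $\bm{z}_0=(6.365,0,0,0)$, and
$P=\text{diag}(0.0928^2,0.105^2,0.089^2,0.51^2)$. Let us define
\begin{equation}
D=\bm{a}\cdot\bm{z}_0-L_0,
\qquad
W=\delta_L^2+\bm{a}^TP\bm{a}.
\end{equation}
The best fit and its covariance matrix are
\begin{equation}
\hat{\bm{z}}=\bm{z}_0-\frac{D}{W}P\bm{a},
\qquad
C_z=P-\frac{P\bm{a}\,\bm{a}^TP}{W}, \label{sol}
\end{equation}
with $\chi^2_{\text{min}}=D^2/W$. Indeed,
$\bm{a}\cdot\hat{\bm{z}}-L_0=D\delta_L^2/W$, so that the gradient of
Eq.~(\ref{chi}) vanishes at $\hat{\bm{z}}$, and direct multiplication shows that
$C_z$ is the inverse of $P^{-1}+\bm{a}\bm{a}^T/\delta_L^2$.

Numerically, $D=0.1439$, $W=0.01057$, and
\begin{align}
P\bm{a}&=(8.047,\ 2.103,\ 0.854,\ 18.39)\times10^{-3},\\
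\hat{\bm{z}}&=(6.2555,\ -0.0286,\ -0.0116,\ -0.250).
\end{align}
Using Eqs.~(\ref{u})--(\ref{s241}), we arrive at our main result:
\begin{align}
\sigma_{235}&=6.256\pm0.050 &&(0.8\%), \label{r235}\\
\sigma_{238}&=9.07\pm0.44 &&(4.8\%),\\
\sigma_{239}&=4.303\pm0.090 &&(2.1\%),\\
\sigma_{241}&=5.62\pm0.49 &&(8.7\%). \label{r241}
\end{align}
The minimum is $\chi^2_{\text{min}}=2.0$ for one degree of freedom. It expresses
the $1.4\sigma$ difference between Eq.~(\ref{H}) and the value
$\sigma_{235}=6.211\pm0.059$ which follows from the other four inputs. Comparing
the best fit with the individual data, we find $\chi^2$ contributions of $2.4$
from the five research reactor rates, $8.5$ from the ten power reactor rates,
$3.0$ from the three slopes, and $0.3$ from the two ratios. The total, about
$14$ for $16$ degrees of freedom, indicates a good fit.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lrrrr}
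Input & $\sigma_{235}$ & $\sigma_{238}$ & $\sigma_{239}$ & $\sigma_{241}$\\
\hline
Research reactors (\ref{H}) & $0.027$ & $-0.111$ & $0.011$ & $0.016$\\
Power reactors (\ref{L}) & $0.027$ & $0.102$ & $0.022$ & $0.028$\\
Slopes (\ref{t}) & $-0.015$ & $-0.058$ & $-0.012$ & $0.334$\\
KI ratio (\ref{u}) & $-0.007$ & $-0.028$ & $0.083$ & $-0.335$\\
Garching ratio (\ref{v}) & $-0.027$ & $0.406$ & $-0.022$ & $-0.107$\\
\hline
Total & $0.050$ & $0.438$ & $0.090$ & $0.486$
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:budget}
Shifts $B_{jk}$ of the best-fit yields when the central value of input $j$ is
raised by one standard deviation. The covariance matrix of the yields is
$B^TB$.}
\end{table}

Table~\ref{tab:budget} gives the error budget, obtained by differentiating
Eq.~(\ref{sol}). No single input dominates the uncertainty of $\sigma_{235}$.
The uncertainties of $\sigma_{239}$ and $\sigma_{238}$ come mostly from the two
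ratios, to which the antineutrino rates supply the absolute scale. The value of
$\sigma_{241}$ emerges only from the combination: once the KI ratio fixes the
part of the slope which is due to $^{239}\text{Pu}$, the remainder measures
$^{241}\text{Pu}$. No calculated or measured $^{241}\text{Pu}$ spectrum is used,
and the absolute uncertainty is seven times smaller than in
Ref.~\cite{Fujikake}. The correlation coefficient is $0.24$ between
$\sigma_{235}$ and $\sigma_{239}$, and $-0.66$ between $\sigma_{239}$ and
$\sigma_{241}$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{llcc}
 & External input & $\sigma_{235}$ & $\sigma_{239}$\\
\hline
A & Priors ($15\%$, $10\%$) & 6.296(75) & 4.22(21)\\
B & Priors ($8.15\%$, $2.6\%$) & 6.252(62) & 4.15(12)\\
C & Two ratios (main fit) & 6.256(50) & 4.30(9)\\
D & C with $2.6\%$ prior on $\sigma_{241}$ & 6.258(50) & 4.26(7)\\
E & Two ratios from Ref.~\cite{GLZ} & 6.248(44) & 4.28(5)\\
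F & C with $\pm0.05$ in Eq.~(\ref{KI}) & 6.257(51) & 4.28(14)\\
G & Eq.~(\ref{Gar}), $10\%$ prior on $\sigma_{241}$ & 6.268(52) & 4.16(17)
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:var}
Fits of the same antineutrino data with different external inputs. All priors
are centered on the SH values.}
\end{table}

In order to separate the effect of the ratios from that of the newer data, we
repeated the fit with the inputs in Table~\ref{tab:var}. For fits A and B we
apply Eq.~(\ref{sol}) to $\bm{z}=(\sigma_{235},t,\sigma_{238},\sigma_{241})$,
for which
\begin{align}
\sigma_{239}&=(0.9971,\ 0.9043,\ -0.0421,\ -0.2717)\cdot\bm{z},\\
L&=(0.8622,\ 0.2883,\ 0.0662,\ -0.0293)\cdot\bm{z}.
\end{align}
These two fits have practically the same precision as Refs.~\cite{Giunti17} and
\cite{GLLS}, whose priors they adopt. Thus, an update of the data alone does not
produce the improvement in Eqs.~(\ref{r235})--(\ref{r241}).

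Fits D and E show what is gained with assumptions comparable to those of
Ref.~\cite{GLLS}. Fit D adds its prior on $\sigma_{241}$, through a second
application of Eq.~(\ref{sol}), and almost halves its uncertainty of
$\sigma_{239}$. Fit E takes the two ratios from the KI model as evaluated in
Ref.~\cite{GLZ}, where $\sigma_{235}=6.41\pm0.14$, $\sigma_{238}=9.53\pm0.48$,
and $\sigma_{239}=4.40\pm0.13$. The correlations are $0.999$, $0.943$, and
$0.942$ for the pairs $(235,238)$, $(235,239)$, and $(238,239)$. These numbers
imply $u=-0.020\pm0.050$ and $v=-0.02\pm0.27$, with correlation $0.52$. The
resulting uncertainties of $\sigma_{235}$ and $\sigma_{239}$ are $0.7\%$ and
$1.2\%$, which are also smaller than those of the common-rescaling fit of
Ref.~\cite{GLLS}. We prefer fit C, because it does not rely on such strong
correlations.

The main limitation of our analysis is that each ratio comes from a single
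experiment, and that the gain in $\sigma_{239}$ rests on the published
uncertainty in Eq.~(\ref{KI}). If this is enlarged to $0.05$, the value quoted
for the ratio based on the ILL spectra \cite{Hayes}, the precision of
$\sigma_{239}$ becomes $3.3\%$ (fit F). On the other hand, $\sigma_{235}$ hardly
depends on the KI measurement. This is shown by fit G, which is obtained from
fit A by replacing the prior on $\sigma_{238}$ with Eq.~(\ref{v}).

Other systematic effects can be read from Table~\ref{tab:budget}. A complete
correlation, with the least favorable sign, either between the two ratios or
between Eqs.~(\ref{L}) and (\ref{t}), would raise the uncertainties of
$\sigma_{235}$ and $\sigma_{239}$ to at most $0.058$ and $0.11$. An offset of
$0.5\%$ in Eq.~(\ref{H}), such as could arise from the shorter irradiation times
in research reactors, would move $\sigma_{235}$ by $0.009$. The compilation that
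we use contains no error common to all rates. Since Eqs.~(\ref{t}), (\ref{u}),
and (\ref{v}) are homogeneous, such an error would add in quadrature to each
relative uncertainty. For instance, $0.2\%$ from the energy released per fission
would change that of $\sigma_{235}$ from $0.80\%$ to $0.82\%$. For the same
reason, if averaged active-sterile oscillations suppress all rates by a factor
$P_{ee}$, our results hold for the products $P_{ee}\sigma_k$.

We now compare Eqs.~(\ref{r235})--(\ref{r241}) with the predictions in
Table~\ref{tab:results}, adding the uncertainties in quadrature. The yields of
$^{235}\text{U}$, $^{238}\text{U}$, $^{239}\text{Pu}$, and $^{241}\text{Pu}$ are
below the SH values by $2.9\sigma$, $1.1\sigma$, $0.7\sigma$, and $0.8\sigma$.
This strengthens the indication of Refs.~\cite{Giunti17,DB17} that the original
anomaly is mainly due to $^{235}\text{U}$. For the CEA calculation the situation
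is reversed, since its $^{235}\text{U}$ yield coincides with ours. The
contribution of the other three isotopes to the mean power reactor rate is
\begin{equation}
\sum_{k\neq235}\bar{f}_k\sigma_k=2.416\pm0.028,
\end{equation}
which is $7\%$ below the CEA value of $2.602$. The uncertainty of the latter is
$0.055$ if the CEA yields are uncorrelated, as in Ref.~\cite{GLZ}, and $0.085$
if they are fully correlated. The deficit is then $3.0\sigma$ or $2.1\sigma$,
respectively. Therefore, if the anomaly found in Ref.~\cite{GLZ} is a problem of
the flux calculation, the data point to the $^{238}\text{U}$ and plutonium
fluxes.

In conclusion, antineutrino rates and linear fuel evolution data cannot
determine $\sigma_{239}$ to better than about $4\%$ with the priors of
Ref.~\cite{Giunti17}. By replacing those priors with two measured ratios, we
determined $\sigma_{235}$ to $0.8\%$ and $\sigma_{239}$ to $2.1\%$, together
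with $\sigma_{238}$ to $4.8\%$ and $\sigma_{241}$ to $8.7\%$. The absolute scale
of all four yields comes from antineutrino data alone. An independent
measurement of the ratio of the $^{235}\text{U}$ and $^{239}\text{Pu}$ $\beta$
spectra would be the most direct test of these results, and the most effective
way to improve $\sigma_{239}$ further.

\begin{thebibliography}{99}
\bibitem{Mueller} T.~A. Mueller \emph{et al.}, Phys. Rev. C \textbf{83}, 054615 (2011), arXiv:1101.2663.
\bibitem{Huber} P. Huber, Phys. Rev. C \textbf{84}, 024617 (2011), arXiv:1106.0687.
\bibitem{Mention} G. Mention \emph{et al.}, Phys. Rev. D \textbf{83}, 073006 (2011), arXiv:1101.2755.
\bibitem{GLTX} C. Giunti, Y.~F. Li, C.~A. Ternes, and Z. Xin, Phys. Lett. B \textbf{829}, 137054 (2022), arXiv:2110.06820.
\bibitem{GLZ} C. Giunti, Y.~F. Li, and R.~P. Zhang, arXiv:2605.10353.
\bibitem{CEA} L. P\'eriss\'e \emph{et al.}, Phys. Rev. C \textbf{108}, 055501 (2023), arXiv:2304.14992.
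\bibitem{Giunti17} C. Giunti, Phys. Rev. D \textbf{96}, 033005 (2017), arXiv:1704.02276.
\bibitem{DB17} F.~P. An \emph{et al.} (Daya Bay), Phys. Rev. Lett. \textbf{118}, 251801 (2017), arXiv:1704.01082.
\bibitem{GJLLL} C. Giunti, X.~P. Ji, M. Laveder, Y.~F. Li, and B.~R. Littlejohn, JHEP \textbf{10}, 143 (2017), arXiv:1708.01133.
\bibitem{Gebre} Y. Gebre, B.~R. Littlejohn, and P.~T. Surukuchi, Phys. Rev. D \textbf{97}, 013003 (2018), arXiv:1709.10051.
\bibitem{GLLS} C. Giunti, Y.~F. Li, B.~R. Littlejohn, and P.~T. Surukuchi, Phys. Rev. D \textbf{99}, 073005 (2019), arXiv:1901.01807.
\bibitem{LiXin} Y.~F. Li and Z. Xin, Phys. Rev. D \textbf{105}, 073003 (2022), arXiv:2112.11386.
\bibitem{Fujikake} Y. Fujikake, B.~R. Littlejohn, O.~B. Rodrigues, and P.~T. Surukuchi, arXiv:2301.13123.
\bibitem{DB25} F.~P. An \emph{et al.} (Daya Bay), arXiv:2501.00746.
\bibitem{KI} V. Kopeikin, M. Skorokhvatov, and O. Titov, Phys. Rev. D \textbf{104}, L071301 (2021), arXiv:2103.01684.
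\bibitem{Haag} N. Haag \emph{et al.}, Phys. Rev. Lett. \textbf{112}, 122501 (2014), arXiv:1312.5601.
\bibitem{Bugey4} Y. Declais \emph{et al.}, Phys. Lett. B \textbf{338}, 383 (1994).
\bibitem{ILL1} K. Schreckenbach, G. Colvin, W. Gelletly, and F. von Feilitzsch, Phys. Lett. B \textbf{160}, 325 (1985).
\bibitem{ILL2} A.~A. Hahn \emph{et al.}, Phys. Lett. B \textbf{218}, 365 (1989).
\bibitem{DB23} F.~P. An \emph{et al.} (Daya Bay), Phys. Rev. Lett. \textbf{130}, 211801 (2023), arXiv:2210.01068.
\bibitem{DANSS} I. Alekseev \emph{et al.} (DANSS), arXiv:2410.19182 (version of October 2024), Table~I.
\bibitem{RENO} G. Bak \emph{et al.} (RENO), Phys. Rev. Lett. \textbf{122}, 232501 (2019), arXiv:1806.00574.
\bibitem{Hayes} A.~C. Hayes \emph{et al.}, Phys. Rev. Lett. \textbf{120}, 022503 (2018), arXiv:1707.07728.
\end{thebibliography}

\end{document}
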